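# A short proof of Roy's transcendence measure for singular points on conics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Roy's transcendence measure for singular points on rational conics. One elementary divisibility lemma shows that the rational approximations at the scales $N^K,N^{K^2},N^{K^3},\dots$ are in general position. Hence $t$ planes cannot contain $2t+1$ of them, and the measure follows from the same quantitative subspace theorem that Roy uses. The proof needs no minimal points, no heights of subspaces and no normal form of the conic.

## 1. The theorem and earlier work

The naive height of an algebraic number is the largest absolute value of the coefficients of its irreducible polynomial in $\mathbb Z[x]$.

**Theorem** (Roy [R18]). *Let $\xi,\eta\in\mathbb R$, with $1,\xi,\eta$ linearly independent over $\mathbb Q$. Suppose that $f(\xi,\eta)=0$ for some irreducible $f\in\mathbb Q[x,y]$ of degree $2$, not in $\mathbb Q[x]$. Suppose also that, for some $\lambda>1/2$, the inequalities*
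$$|x_0|\le X,\qquad |x_0\xi-x_1|\le X^{-\lambda},\qquad |x_0\eta-x_2|\le X^{-\lambda}\tag{1}$$
*have a non-zero solution in $\mathbb Z^3$ for every large enough $X$, say for $X\ge X_*$.*

*Then $\xi$ is transcendental. Moreover, there is a computable constant $c>0$ such that, for all integers $d\ge3$ and $H\ge2$ and every algebraic number $\alpha$ of degree at most $d$ and naive height at most $H$,*
$$|\xi-\alpha|\ge H^{-w(d)},\qquad w(d)=\exp\big(c(\log d)(\log\log d)\big).\tag{2}$$

### Previous results

Adamczewski and Bugeaud [AB] developed the method of deriving transcendence measures from the quantitative subspace theorem. For extremal numbers, and for Sturmian continued fractions whose slope has bounded partial quotients, they obtained $w(d)=\exp(c(\log d)^2(\log\log d)^2)$. Roy proved the theorem above. I know of no later improvement or simplification.

The quantitative subspace theorem confines the good approximations of an algebraic point to a bounded number of planes. It does not say how many approximations one plane can hold. The work lies in showing that the solutions of (1) escape these planes quickly enough.

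Roy does this through the sequence of minimal points of $(\xi,\eta)$. His proof imports four arguments:

- consecutive minimal points form a basis of the integer points of their plane [DS67, Lemma 2];
- infinitely many triples of consecutive minimal points are independent [DS69, Lemma 5];
- a conic with more than one rational point can be reduced to $x_0x_2=x_1^2$ [R13, Lemma 2.4];
- a parametrization of that conic shows that large minimal points do not lie on it [DS69, Lemma 2].

He then proves monotonicity and growth estimates for a sequence of planes. Two pigeonhole arguments select one of these planes and a suitable linear combination inside it.

### What is new

The theorem is Roy's, and the contribution here is the proof. Two observations replace all the steps just listed.

1. A single divisibility statement (Lemma 1) keeps the approximations off the conic and off every plane with small coefficients. It applies to arbitrary primitive solutions of (1) and treats all conics alike.
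2. No three solutions taken at the prescribed scales $N^{K^j}$ are coplanar (Lemma 3). These points can be used in the subspace theorem as they stand.

Some ideas are retained from earlier work. The linear case of Lemma 1 is the classical cross-product estimate used in [R18, Lemma 4], and the general case is an elementary arithmetic Bézout inequality. Bounding a denominator from below by evaluating the quadratic form comes from [DS69] and [R18, Lemma 5]. The comparison of exponents in Lemma 2(b) parallels [R18, Lemma 6]. None of these results is assumed below.

### The external input

We write $\|\cdot\|$ for the Euclidean norm and $\wedge$ for the cross product. A *plane* is a two-dimensional subspace of $\mathbb Q^3$. An integer point is *primitive* if its coordinates have greatest common divisor $1$. The absolute Weil height of an element $\gamma$ of a number field $E$ is
$$\operatorname{ht}(\gamma)=\prod_v\max(1,|\gamma|_v)^{[E_v:\mathbb Q_v]/[E:\mathbb Q]}=M(\gamma)^{1/\deg\gamma},$$
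where $v$ runs over the places of $E$ and $M$ is the Mahler measure.

Apart from textbook facts about heights, we use only the following result, on which Roy's proof also rests.

**Theorem E** (Evertse [E, Corollary]). *Let $\alpha,\beta\in\mathbb C$ be algebraic of degree at most $D$. Let $0<\delta<1$ and $N\ge\sqrt2\max(\operatorname{ht}(\alpha),\operatorname{ht}(\beta))$. Then the primitive points $\mathbf x\in\mathbb Z^3$ with*
$$\|\mathbf x\|\ge N,\qquad |x_0|\,|x_0\alpha-x_1|\,|x_0\beta-x_2|<\|\mathbf x\|^{-\delta}$$
*lie in a union of at most $2^{540}\delta^{-21}\log(4D)\log\log(4D)$ planes.*

This is Evertse's statement for the three forms $x_0$, $\alpha x_0-x_1$, $\beta x_0-x_2$. Their determinant is $1$. Their heights in his normalization, which uses Euclidean norms at the infinite places, are at most $N$.

## 2. A divisibility lemma

The *length* $L(F)$ of a polynomial is the sum of the absolute values of its coefficients. It is subadditive and submultiplicative. Let $\mathbf T=(T_0,T_1,T_2)$ be a triple of variables.

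**Lemma 1.** *Let $F\in\mathbb Z[\mathbf T]$ be homogeneous of degree $k\ge1$, and let $\mathbf x,\mathbf y\in\mathbb Z^3$. If $F$ vanishes at $\mathbf x$ but not on all of $\mathbb Q\mathbf x+\mathbb Q\mathbf y$, then*
$$|x_0|\le L(F)\,\big(2\|\mathbf x\wedge\mathbf y\|\big)^k.$$

*Proof.* We may assume $x_0\ne0$. The hypothesis then forces $\mathbf x,\mathbf y$ to be independent, and shows that
$$G(\mathbf T):=F\big(\mathbf T\wedge(\mathbf x\wedge\mathbf y)\big)=F\big((\mathbf y\cdot\mathbf T)\,\mathbf x-(\mathbf x\cdot\mathbf T)\,\mathbf y\big)$$
is not the zero polynomial. The first expression gives $L(G)\le L(F)(2\|\mathbf x\wedge\mathbf y\|)^k$. The second gives $G\equiv(\mathbf y\cdot\mathbf T)^kF(\mathbf x)=0$ modulo $\mathbf x\cdot\mathbf T$ in $\mathbb Z[\mathbf T]$. So the leading coefficient of $G$, in the lexicographic order with $T_0$ first, is a non-zero multiple of $x_0$. Hence $|x_0|\le L(G)$. ∎

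## 3. Approximations in general position

Assume the hypotheses of the Theorem. We may suppose that $\lambda<1$, that $X_*\ge2$, and that $f\in\mathbb Z[x,y]$. Implied constants, and the meaning of "large", depend only on $\xi,\eta,f,\lambda,X_*$.

Put $\mathbf u=(1,\xi,\eta)$, and let $\varphi$ be the quadratic form with $\varphi(1,x,y)=f(x,y)$. Then $\varphi(\mathbf u)=0$. Since $\varphi$ is irreducible over $\mathbb Q$, it does not vanish identically on any plane.

For each integer $n\ge X_*$, choose any non-zero solution $\mathbf x_n$ of (1) with $X=n$. Its first coordinate $q_n$ is non-zero, because $n^{-\lambda}<1$. After dividing by a suitable integer, we may assume that $\mathbf x_n$ is primitive and $q_n>0$. Thus
$$\mathbf x_n=q_n\mathbf u+\mathbf e_n,\qquad 1\le q_n\le n,\qquad \|\mathbf e_n\|\ll n^{-\lambda},\qquad \|\mathbf x_n\|\ll q_n.$$
Since $\xi$ is irrational, $q_n\to\infty$. The identity $\mathbf x_m\wedge\mathbf x_n=\mathbf x_m\wedge\mathbf e_n+q_n\,\mathbf e_m\wedge\mathbf u$ gives
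$$\|\mathbf x_m\wedge\mathbf x_n\|\ll q_mn^{-\lambda}+q_nm^{-\lambda}.\tag{3}$$

**Lemma 2.** *For every large $n$:*

(a) *$q_n\gg n^\lambda$;*

(b) *every non-zero linear form $F\in\mathbb Z[\mathbf T]$ with $F(\mathbf x_n)=0$ satisfies $L(F)\gg n^{2\lambda-1}$.*

*Proof.* (a) Put $q=q_n$ and $\mathbf y=\mathbf x_{q-1}$. Since $\mathbf x_n$ is primitive and $0<y_0<q$, the points $\mathbf x_n,\mathbf y$ span a plane. As $q\le n$, (3) gives $\|\mathbf x_n\wedge\mathbf y\|\ll q^{1-\lambda}$. If $\varphi(\mathbf x_n)=0$, Lemma 1 yields $q\ll q^{2-2\lambda}$, which is false for large $q$. So $\varphi(\mathbf x_n)$ is a non-zero integer. Since $\varphi(\mathbf u)=0$, we obtain
$$1\le|\varphi(q\mathbf u+\mathbf e_n)|\ll q\,n^{-\lambda}.$$

(b) As $m\to\infty$, the quotient $F(\mathbf x_m)/q_m$ tends to $F(\mathbf u)$, which is non-zero by the linear independence of $1,\xi,\eta$. So there is an $m\ge n$ with $F(\mathbf x_m)=0\ne F(\mathbf x_{m+1})$. By (a), Lemma 1 and (3),
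$$m^\lambda\ll q_m\le 2L(F)\,\|\mathbf x_m\wedge\mathbf x_{m+1}\|\ll L(F)\,m^{1-\lambda}.$$
Hence $L(F)\gg m^{2\lambda-1}\ge n^{2\lambda-1}$. ∎

Let $K$ be the least integer with $K(2\lambda-1)>1$. Since $\lambda<1$, we have $K\ge2$ and $K\lambda>1$.

**Lemma 3.** *Let $N$ be a large integer. Put $N_j=N^{K^j}$ and $\mathbf y_j=\mathbf x_{N_j}$. Then $\mathbf y_1,\mathbf y_2,\dots$ have norm greater than $N$, and no three of them lie in a plane.*

*Proof.* For $j\ge1$, Lemma 2(a) gives $q_{N_j}\gg N_{j-1}^{K\lambda}$. As $N$ is large, it follows that $N_{j-1}<q_{N_j}\le N_j$. So the primitive points $\mathbf y_j$ have distinct first coordinates, all greater than $N$. In particular they are pairwise independent.

Let $1\le i<j<l$. The linear form $F=(\mathbf y_i\wedge\mathbf y_j)\cdot\mathbf T$ is non-zero, and $L(F)\ll N_j$ by (3). If $F(\mathbf y_l)=0$, then Lemma 2(b) gives
$$N_j\gg N_l^{2\lambda-1}\ge N_j^{K(2\lambda-1)},$$
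which is false for large $N$. ∎

## 4. Proof of the Theorem

**Proposition 4.** *Let $\alpha,\beta$ be algebraic of degree at most $D$, and let $N$ be a large integer with $N\ge\sqrt2\max(\operatorname{ht}(\alpha),\operatorname{ht}(\beta))$. Put $t=\lfloor2^{540}K^{21}\log(4D)\log\log(4D)\rfloor$. Then*
$$\rho:=\max(|\xi-\alpha|,|\eta-\beta|)>N^{-2K^{2t+1}}.$$

*Proof.* Suppose not. Then $\rho\le n^{-2}$ for each $n\in\{N_1,\dots,N_{2t+1}\}$. For such $n$, the point $\mathbf x_n=(x_0,x_1,x_2)$ satisfies
$$|x_0|\,|x_0\alpha-x_1|\,|x_0\beta-x_2|\le n\,(n^{-\lambda}+n\rho)^2\le4n^{1-2\lambda}<\|\mathbf x_n\|^{-1/K}.$$
The last step holds because $\|\mathbf x_n\|\ll n$, $1/K<2\lambda-1$, and $n\ge N$ is large. By Theorem E with $\delta=1/K$, the points $\mathbf y_1,\dots,\mathbf y_{2t+1}$ lie in a union of at most $t$ planes. One plane contains three of them, contrary to Lemma 3. ∎

Now let $\alpha,d,H$ be as in the Theorem, and put $\varepsilon=|\xi-\alpha|\ge0$. It remains to supply a second coordinate $\beta$.

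**Choice of $\beta$.** Write $f=\sum_{i=0}^s a_i(x)y^i$ with $s\in\{1,2\}$ and $a_s\ne0$. Since $\deg a_s\le1$ and $\xi$ is irrational, $a_s(\xi)\ne0$. So there is a constant $\varepsilon_0\in(0,1]$ such that $\varepsilon\le\varepsilon_0$ implies $|a_s(\alpha)|\gg1$ and $|f(\alpha,\eta)|\ll\varepsilon$.

Assume for now that $\varepsilon\le\varepsilon_0$, and let $\beta$ be a root of $f(\alpha,y)$ nearest to $\eta$. Factoring $f(\alpha,y)$ gives $|\eta-\beta|^s\ll\varepsilon$. Hence
$$\rho\ll\varepsilon^{1/2},\qquad \deg\beta\le2d.$$

**Heights.** With $r=\deg\alpha$, we have $M(\alpha)\le(r+1)H\le(2H)^r$, so $\operatorname{ht}(\alpha)\le2H$. At each place $v$ of $\mathbb Q(\alpha,\beta)$,
$$|a_s(\alpha)|_v\max(1,|\beta|_v)\le c_v\max(1,|\alpha|_v)^2,$$
where $c_v=L(f)$ if $v$ is archimedean and $c_v=1$ otherwise. This is clear if $|\beta|_v\le1$. Otherwise it follows from $a_s(\alpha)\beta=-\sum_{i<s}a_i(\alpha)\beta^{i+1-s}$. The product formula now gives
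$$\operatorname{ht}(\beta)\le L(f)\operatorname{ht}(\alpha)^2\le4L(f)H^2.$$

**Conclusion.** Since $H\ge2$, Proposition 4 applies with $D=2d$ and $N=H^C$, for a suitable integer constant $C$. It gives
$$\varepsilon\gg H^{-4CK^{2t+1}}.$$
This bound is trivially true when $\varepsilon>\varepsilon_0$. Using $H\ge2$ again, we get $\varepsilon\ge H^{-C'K^{2t+1}}$ in all cases, with a constant $C'\ge1$. For $d\ge3$,
$$\log\big(C'K^{2t+1}\big)\ll\log(8d)\log\log(8d)\ll(\log d)(\log\log d).$$
This proves (2). In particular $\xi\ne\alpha$ for every algebraic $\alpha$, so $\xi$ is transcendental.

**Computability.** Only two limits were used. The one in Lemma 2(b) affects no constant, since no upper bound for $m$ is needed. The limit $q_n\to\infty$ is effective: $q_n>B$ as soon as $n^{-\lambda}<\min_{1\le q\le B}\operatorname{dist}(q\xi,\mathbb Z)$. All other steps are explicit inequalities, so $c$ is computable from $\xi,\eta,f,\lambda,X_*$. ∎

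## 5. A remark on curves of higher degree

Roy asks whether the Theorem applies to irreducible $f\notin\mathbb Q[x]$ of degree $k>2$. Our proof uses no theory of quadratic forms, and it shows that the answer is yes when $\lambda>1-1/k$. Three changes are needed.

1. In Lemma 2(a), $\varphi(\mathbf x_n)=0$ would give $q\ll q^{k(1-\lambda)}$, which is again false for large $q$. So $1\ll q^{k-1}n^{-\lambda}$, that is, $q_n\gg n^{\lambda/(k-1)}$.
2. Lemma 2(b) then holds with the exponent $\sigma=\lambda/(k-1)-(1-\lambda)>0$. Take $K$ to be the least integer greater than $1/\sigma$. Since $\sigma\le\min(2\lambda-1,\lambda/(k-1))$, Lemma 3 and Proposition 4 follow as before.
3. The polynomial $f(\xi,y)$ is non-zero, because $f$ is irreducible and not in $\mathbb Q[x]$. If $\xi$ were algebraic, then $\eta$ would be too, and $(\alpha,\beta)=(\xi,\eta)$ would contradict Proposition 4. So $\xi$ is transcendental and $a_s(\xi)\ne0$. The proof ends as before, with $\rho\ll\varepsilon^{1/k}$, $\deg\beta\le kd$ and $\operatorname{ht}(\beta)\le L(f)\operatorname{ht}(\alpha)^k$.

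I do not know whether such points exist for $k\ge3$. Moshchevitin [M] recently constructed singular points on $y=x^3$, but the exponent he establishes is $(\sqrt7-1)/3<2/3$.
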